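\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\og}{\overline{g}}
\newcommand{\tg}{\widetilde{g}}

\begin{document}

\title[A nonlinear balanced lower bound inequality]
{A nonlinear balanced generalized\\ lower bound inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The balanced generalized lower bound inequality states that the numbers
$\tg_i=h_i/\binom di-h_{i-1}/\binom d{i-1}$ of a balanced simplicial
$d$-polytope are non-negative for $i\le \frac d2$. We strengthen it to an
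inequality of Kruskal--Katona type, which bounds $\tg_i$ from below in terms
of $\tg_{i+1}$ and implies $\tg_{i+1}\le \tg_i^{\,1+1/i}+i\,\tg_i$. It holds
for all balanced complexes that are doubly Cohen--Macaulay over $\FF_2$, and
its leading term is optimal for them in every dimension. For polytopes and
$i\ge2$, it determines exactly the limits of the pairs $(\tg_i,\tg_{i+1})$ as
$d\to\infty$. We also disprove the conjecture of Cook, Juhnke-Kubitzke, Murai
and Nevo on the colored strong Lefschetz property.
\end{abstract}

\maketitle

\section{Introduction}

The $g$-theorem \cite{BL,St80} describes the face numbers of simplicial
polytopes by two kinds of inequalities. The linear ones say that the differences
$h_i-h_{i-1}$ are non-negative up to the middle, and the nonlinear ones
bound each difference in terms of the preceding one. For balanced polytopes,
an analogue of the linear inequalities is known. This paper provides an
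analogue of the nonlinear ones.

We start with the linear inequalities. A simplicial complex $\Delta$ of
dimension $d-1$ is \emph{balanced} if its graph is $d$-colorable. Its
$h$-numbers are
$h_i(\Delta)=\sum_{j=0}^i(-1)^{i-j}\binom{d-j}{i-j}f_{j-1}(\Delta)$, where
$f_j(\Delta)$ counts the $j$-dimensional faces. We identify a simplicial
polytope with its boundary complex. For $1\le i\le d$, we consider the
\emph{balanced $g$-numbers} of Klee and Novik \cite{KN} and their
normalizations,
\[
\og_i(\Delta)=i\,h_i(\Delta)-(d-i+1)h_{i-1}(\Delta),\qquad
\tg_i(\Delta)=\frac{\og_i(\Delta)}{i\binom di}
=\frac{h_i(\Delta)}{\binom di}-\frac{h_{i-1}(\Delta)}{\binom d{i-1}}.
\]
The inequality in the next theorem was conjectured in \cite{KN}, and its case
$i=2$ goes back to \cite{GKN}.

\begin{theorem}[Juhnke-Kubitzke and Murai \cite{JM}]\label{thm:JM}
Every balanced simplicial $d$-polytope satisfies $\og_i\ge0$ for
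$1\le i\le\frac d2$. If $\og_i=0$ and $i+1\le \frac d2$, then $\og_{i+1}=0$.
\end{theorem}

Adiprasito \cite{A17} treated the case of equality, and Juhnke-Kubitzke,
Murai, Novik and Sawaske \cite{JMNS} gave a version for manifolds. The generic
Lefschetz theorems of \cite{A18,PP,APP} extend the inequality to spheres and to
doubly Cohen--Macaulay complexes over $\FF_2$, and Oba \cite{Oba} refined it to
inequalities for flag $h$-numbers. All these inequalities are linear. The
nonlinear restrictions that come from the $g$-theorem or from
\cite{BFS,FFK} bound $\og_{i+1}$ in terms of $h_i$, which for $i\geq 2$ can be
arbitrarily large while $\og_i=0$. For $i\ge2$ we know of no earlier bound on
$\og_{i+1}$ in terms of $\og_i$, apart from the vanishing statement in
Theorem~\ref{thm:JM}.

Our main result is such a bound. It applies to all complexes that are doubly
Cohen--Macaulay over $\FF_2$ (see Section~\ref{sec:rings}), and hence to all
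simplicial polytopes and spheres.

\begin{theorem}\label{thm:main}
Let $\Delta$ be a balanced complex of dimension $d-1$ that is doubly
Cohen--Macaulay over $\FF_2$. Let $1\le i\le \frac d2$ and
\[
\alpha=1+(i-1)\min\Big\{1,\frac{4i}d\Big\}.
\]
Then $\tg_i(\Delta)=m^{i-1}(m-\alpha)$ for a unique real number $m\ge\alpha$,
and
\[
\tg_{i+1}(\Delta)\le m^{i}(m-\alpha).
\]
In particular,
$\tg_{i+1}(\Delta)\le \tg_i(\Delta)^{1+1/i}+\alpha\,\tg_i(\Delta)$, where
$1\le\alpha\le i$.
\end{theorem}

Read in the other direction, this replaces the lower bound $\tg_i\ge0$ by
$\tg_i\ge(1-o(1))\,\tg_{i+1}^{\,i/(i+1)}$ as $\tg_{i+1}\to\infty$, uniformly in
$d$. The case $m=\alpha$ gives the second statement of Theorem~\ref{thm:JM}.

The next two results show in what sense the bound is optimal. In high
dimension, it is the only asymptotic restriction on two consecutive balanced
$g$-numbers besides non-negativity, even for polytopes.

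\begin{theorem}\label{thm:limit}
Fix $i\ge2$. Let $\mathcal L_i\subseteq\RR^2$ be the set of limits of
$(\tg_i(P_n),\tg_{i+1}(P_n))$, over all sequences of balanced simplicial
polytopes with $\dim P_n\to\infty$. Then
\[
\mathcal L_i=\big\{\big(m^{i-1}(m-1),\,y\big):\ m\ge1,\ \ 0\le y\le m^i(m-1)\big\}.
\]
\end{theorem}

In a fixed dimension, the bound has the correct leading term. It also determines
the possible orders of magnitude of the whole vector of balanced $g$-numbers of
doubly Cohen--Macaulay complexes.

\begin{theorem}\label{thm:fixed}
Fix $d\ge2$ and put $k=\lfloor \frac d2\rfloor$. Let $\mathcal D$ be the class of
balanced complexes of dimension $d-1$ that are doubly Cohen--Macaulay over
$\FF_2$.
\begin{itemize}
\item[(i)] For each integer $m\ge1$, some $\Delta\in\mathcal D$ has
$\tg_j(\Delta)=m^{j-1}(m-1)$ for all $j$. There are also balanced simplicial
$d$-polytopes with $\tg_j=\Theta(m^j)$ for all $j\le k$, as $m\to\infty$.
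\item[(ii)] There is a constant $C=C(d)$ with the following property. For every
$\Delta\in\mathcal D$ there are real numbers $y_1\ge\dots\ge y_k\ge1$ with
\begin{equation}\label{eq:order}
y_j^{\,j}\le 1+\tg_j(\Delta)\le C\,y_j^{\,j}\qquad(1\le j\le k).
\end{equation}
Conversely, for all real $y_1\ge\dots\ge y_k\ge1$, some $\Delta\in\mathcal D$
satisfies \eqref{eq:order}.
\end{itemize}
\end{theorem}

By part (i), Theorem~\ref{thm:main} fails for every $\alpha<1$. We reach
$\alpha=1$ for $i=1$ and in the limit $d\to\infty$, but we have not been able to
prove the following exact statement for $i\ge2$ and fixed $d$.

\begin{conjecture}\label{conj}
Theorem~\ref{thm:main} holds with $\alpha=1$.
\end{conjecture}

A natural tool for this would be the Lefschetz property with respect to
Stanley's colored system of parameters. Cook, Juhnke-Kubitzke, Murai and Nevo
\cite{CJMN} proved this property for balanced $2$-spheres. They conjectured that,
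in characteristic $0$, the strong Lefschetz property holds for all balanced
spheres, or at least for all balanced polytopes. This turns out to be false.

\begin{theorem}\label{thm:counter}
There is a balanced simplicial $5$-polytope whose Artinian reduction by the
colored system of parameters fails the weak Lefschetz property over every field.
\end{theorem}

We therefore work with a small deformation of the colored system of parameters.
The injectivity statement that we need is a variant of Oba's multigraded
Lefschetz theorem \cite{Oba} for very special parameters. Its proof rests on the
idea of Papadakis and Petrotou \cite{PP} of squaring an element in
characteristic $2$ and separating independent coefficients. In the balanced
setting this takes only a few lines and needs no Lefschetz theorem, so we also
obtain an elementary proof of Theorem~\ref{thm:JM}.

Section~\ref{sect:last} contains the proofs of
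Theorems~\ref{thm:main}, \ref{thm:limit}, \ref{thm:fixed} and
\ref{thm:counter}. The algebraic results they rely on are established in
Section~\ref{sec:rings}.

\section{Artinian reductions of balanced simplicial complexes}\label{sec:rings}

We begin with notation and known facts, and then construct the deformation.

Let $\Delta$ be a balanced complex of dimension $d-1$ on a vertex set $V$, with a
fixed proper coloring $\kappa:V\to[d]=\{1,\dots,d\}$. Put $V_c=\kappa^{-1}(c)$.
For $S\subseteq[d]$, let $f_S$ be the number of faces $F$ with $\kappa(F)=S$, and
let $h_S=\sum_{T\subseteq S}(-1)^{\#S-\#T}f_T$. Then $h_j=\sum_{\#S=j}h_S$. For a
color $c$, we set
\[
\og_{j,c}=\sum_{\#S=j,\ c\in S}\big(h_S-h_{S\setminus\{c\}}\big).
\]
Double counting gives $\sum_c\og_{j,c}=\og_j$. Since
$j\binom dj=d\binom{d-1}{j-1}$, this can be written as
\begin{equation}\label{eq:avg}
\tg_j=\frac1d\sum_{c=1}^d\frac{\og_{j,c}}{\binom{d-1}{j-1}}.
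\end{equation}

For a field $\KK$, let $\KK[\Delta]=\KK[x_v:v\in V]/(x_F:F\notin\Delta)$ be the
Stanley--Reisner ring, where $x_F=\prod_{v\in F}x_v$. The forms
$\theta_c=\sum_{v\in V_c}x_v$ make up the \emph{colored system of parameters}.
We write
\[
A=\KK[\Delta]/(\theta_1,\dots,\theta_d).
\]
This ring is $\ZZ^d$-graded by colors. In $\KK[\Delta]$, distinct variables of
the same color have product zero, so
\begin{equation}\label{eq:square}
x_v^2=x_v\theta_{\kappa(v)}.
\end{equation}
Hence any two variables of the same color have product zero in $A$. Therefore
$A=\bigoplus_{S\subseteq[d]}A_S$, where $A_S$ is spanned by the $x_F$ with
$\kappa(F)=S$. An integer subscript will always refer to the total degree.

A Cohen--Macaulay complex is \emph{doubly Cohen--Macaulay} if the deletion of any
vertex leaves a Cohen--Macaulay complex of the same dimension. The following
facts are due to Stanley \cite{St79} and Baclawski \cite{Ba}; see also
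\cite[Sections III.3 and III.4]{St}.

\begin{lemma}\label{lem:basic}
With the notation above, the following hold.
\begin{itemize}
\item[(i)] We have $\dim_\KK A\ge\sum_S h_S$, with equality if and only if
$\Delta$ is Cohen--Macaulay over $\KK$. In that case $\theta_1,\dots,\theta_d$ is
a regular sequence and $\dim_\KK A_S=h_S$ for all $S$.
\item[(ii)] A Cohen--Macaulay complex $\Delta$ is doubly Cohen--Macaulay if and
only if the socle of $A$ is $A_{[d]}$. In that case
$a\,A_{[d]\setminus S}\neq0$ for every non-zero $a\in A_S$.
\end{itemize}
\end{lemma}

We call a graded quotient ring $Q$ of $A$ a \emph{$c$-quotient} if all variables
of color $c$ vanish in $Q$. For such a ring, we put
\[
q_j(Q)=\dim_\KK Q_j\Big/\binom{d-1}j .
\]

\begin{lemma}\label{lem:FFK}
If $Q$ is a $c$-quotient and $2\le i\le d-1$, then
$q_i(Q)\le q_{i-1}(Q)^{i/(i-1)}$.
\end{lemma}

\begin{proof}
Write $Q$ as a quotient of $\KK[x_v:v\in V]$ and fix a monomial order. The
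standard monomials of $Q$ contain no variable of color $c$ and at most one
variable, to the first power, of each other color. So they form a
$(d-1)$-colorable simplicial complex with $\dim_\KK Q_j$ faces of size $j$.

Now apply the real form of the Frankl--F\"uredi--Kalai theorem: an $r$-colorable
complex with $\binom ri x^i$ faces of size $i$, where $x\ge0$ is real, has at
least $\binom r{i-1}x^{i-1}$ faces of size $i-1$. This is stated in
\cite[Theorem 5.1]{FFK}; for proofs see \cite[Theorem 1.4]{Fr} or
\cite[Proposition 13]{Sn}.
\end{proof}

For the rest of this section, $\Delta$ is doubly Cohen--Macaulay over $\FF_2$. We
work over the field of rational functions
\[
\KK=\FF_2\big(t_v,\ \lambda_{eh}\ :\ v\in V,\ e,h\in[d]\big),
\]
and we put $\omega_e=\sum_{v\in V_e}t_vx_v$ for $e\in[d]$. For
$E,S\subseteq[d]$, let
\[
b_S(E)=\dim_\KK\big(A/(\omega_e:e\in E)\big)_S .
\]
For $E=[d]$, these numbers are dimensions of spaces of balanced stresses of the
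kind studied by Kalai, Nevo and Novik \cite{KNN}.

If multiplication by $\omega_c$ were injective on the components $A_S$ with
$c\notin S$, then $\og_{j,c}$ would be the dimension of its cokernel. This fails
already for a hexagon. The next proposition repairs it by a deformation that
involves only $2i-1$ of the forms $\omega_e$.

\begin{proposition}\label{prop:key}
Let $1\le i\le\frac{d+1}2$, let $H\subseteq[d]$ with $\#H=2i-1$, and let
$c\in[d]$.
\begin{itemize}
\item[(i)] We have
$\displaystyle \og_{i,c}\ge\sum_{\#S=i,\ c\in S}b_S(H\cup\{c\})$.
\item[(ii)] There is a finite family $\mathcal Q$ of non-zero $c$-quotients of
$A$ such that
\[
\og_{i,c}=\sum_{Q\in\mathcal Q}\dim_\KK Q_{i-1}
\qquad\text{and}\qquad
\og_{i+1,c}\le\sum_{Q\in\mathcal Q}\dim_\KK Q_{i}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $\OO=\KK[\epsilon]_{(\epsilon)}$. Put $\ell_c=0$ and
$\ell_e=\sum_{h\in H\setminus\{c\}}\lambda_{eh}\omega_h$ for $e\ne c$, and define
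\[
B=\OO[\Delta]/(\theta_1-\epsilon\ell_1,\dots,\theta_d-\epsilon\ell_d).
\]
Then $B/\epsilon B=A$. In each degree, the Koszul complex of the forms
$\theta_e-\epsilon\ell_e$ is a complex of finitely generated free $\OO$-modules.
By Lemma~\ref{lem:basic}(i), its reduction modulo $\epsilon$ has no homology in
positive degrees. Hence $B$ is a free $\OO$-module.

The ring $B$ is also graded by the degree in the variables of color $c$. By
\eqref{eq:square} we have $B=B'\oplus B''$, where $B'$ and $B''$ are the parts of
degree $0$ and $1$ in these variables, and $B''B''=0$. Reduction modulo
$\epsilon$ shows that
\begin{equation}\label{eq:ranks}
\operatorname{rank}B''_j-\operatorname{rank}B'_{j-1}=\og_{j,c}.
\end{equation}

We claim that $\times\omega_c:B'_{i-1}\to B''_i$ is injective. Suppose that
$\omega_cu=0$ for some non-zero $u\in B'_{i-1}$. After dividing $u$ by a power of
$\epsilon$, we may assume that its image $\bar u\in A$ is non-zero. By Nakayama's
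lemma, $u=\sum_Fu_Fx_F$ with $u_F\in\OO$, where $F$ runs over the faces of size
$i-1$ with $c\notin\kappa(F)$. Since the characteristic is $2$,
equation \eqref{eq:square} gives
\[
0=\omega_cu^2=\omega_c\sum_Fu_F^2x_F^2
=\epsilon^{i-1}\,\omega_c\sum_Fu_F^2\,x_F\prod_{e\in\kappa(F)}\ell_e .
\]
We cancel $\epsilon^{i-1}$, reduce modulo $\epsilon$ and expand. For
$S\subseteq[d]\setminus\{c\}$ with $\#S=i-1$, write
\[
\bar u_S=\sum_{\kappa(F)=S}\bar u_Fx_F,\qquad
w_S=\sum_{\kappa(F)=S}\bar u_F^{\,2}x_F,
\]
where $\bar u_F\in\KK$ is the residue of $u_F$. Monomials with a repeated color
vanish in $A$, so we obtain
\begin{equation}\label{eq:expand}
\sum_{S,\,\varphi,\,G}\Big(\prod_{e\in S}\lambda_{e\varphi(e)}\prod_{v\in G}t_v\Big)\,x_Gw_S=0
\qquad\text{in }A.
\end{equation}
Here $\varphi$ runs over the injections $S\to H\setminus(S\cup\{c\})$, and $G$
runs over the faces with $\kappa(G)=\varphi(S)\cup\{c\}$.

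The ring $A$ is obtained by extension of scalars from the same ring over $\FF_2$.
Choose a basis of $A$ that is defined over $\FF_2$. In this basis, the
coordinates of $x_Gw_S$ are the squares of the coordinates of $x_G\bar u_S$. The
coefficients in parentheses in \eqref{eq:expand} are distinct squarefree
monomials in the indeterminates, so they are linearly independent over the
subfield of squares of $\KK$. It follows that $x_G\bar u_S=0$ for all $S$,
$\varphi$ and $G$.

For every $S$ there is at least one $\varphi$, because
$\#(H\setminus(S\cup\{c\}))\ge i-1$. Thus
$\bar u_SA_{\varphi(S)\cup\{c\}}=0$, and hence $\bar u_SA_{[d]\setminus S}=0$. By
Lemma~\ref{lem:basic}(ii), $\bar u_S=0$ for all $S$. This contradicts
$\bar u\neq0$ and proves the claim.

Now consider the $B$-module $N=B''/\omega_cB'$. By the claim and
\eqref{eq:ranks},
\begin{equation}\label{eq:N}
\operatorname{rank}N_i=\og_{i,c}\qquad\text{and}\qquad
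\operatorname{rank}N_{i+1}\ge\og_{i+1,c}.
\end{equation}

(i) Let $E=H\cup\{c\}$. Every $\ell_e$ lies in the ideal $(\omega_h:h\in E)$, so
\[
B/(\omega_h:h\in E)\cong\OO\otimes_\KK A/(\omega_h:h\in E).
\]
Therefore $N_i$ surjects onto a free $\OO$-module of rank
$\sum_{\#S=i,\,c\in S}b_S(E)$, and (i) follows from \eqref{eq:N}.

(ii) Let $\overline N$ be the quotient of $N$ by its $\OO$-torsion, and let
$M=\overline N/\epsilon\overline N$. This is a graded $A$-module with
$\dim_\KK M_j=\operatorname{rank}N_j$. It is generated by the images of the
variables of color $c$, and it is annihilated by these variables. Adding the
generators one at a time gives a filtration of $M$ whose factors are cyclic. Each
non-zero factor is a $c$-quotient of $A$, shifted so that its generator has degree
$1$. Let $\mathcal Q$ be the family of these $c$-quotients. Then (ii) follows from
\eqref{eq:N}.
\end{proof}

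\section{Proofs of the main results}\label{sect:last}

We first prove Theorem~\ref{thm:main}. Let $\Delta$, $i$ and $\alpha$ be as in
that theorem, and keep the notation of Proposition~\ref{prop:key}. We use the
same set $H$ of $2i-1$ colors for all $c$.

Write $b_S=b_S([d])$. Let $\beta$ be the average of $b_S$ over all $i$-subsets $S$
of $[d]$. Let $\beta_c$ and $\beta_c'$ be the averages over the $i$-subsets that
contain $c$ and over those that avoid $c$, respectively. Finally, put
\[
\gamma_c=\frac{\og_{i,c}}{\binom{d-1}{i-1}},\qquad
\delta=\tg_i-\beta,\qquad
y_c=\beta_c'+\frac{d-2i}{d-i}\,\delta .
\]
Since $b_S(E)\ge b_S$ for every $E$, Proposition~\ref{prop:key}(i) gives
$\gamma_c\ge\beta_c$. The averages of $\gamma_c$ and $\beta_c$ over $c$ are
$\tg_i$ and $\beta$, by \eqref{eq:avg}. Hence $\delta\ge0$, $\tg_i\ge0$ and
$y_c\ge0$.

Lemma~\ref{lem:FFK} controls the growth of small $c$-quotients. The next lemma
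does so for large ones.

\begin{lemma}\label{lem:large}
Every $c$-quotient $Q$ of $A$ satisfies $q_i(Q)\le\alpha\,q_{i-1}(Q)+y_c$.
\end{lemma}

\begin{proof}
Write $Q=A/I$. Order the multidegrees lexicographically, and replace $I$ by the
span of the leading multihomogeneous components of its homogeneous elements. This
span is an ideal of $A$ with the same Hilbert function as $I$, and it contains the
variables of color $c$. So we may assume that $Q$ is $\ZZ^d$-graded. For all
$E,S\subseteq[d]$, the ring $Q/(\omega_e:e\in E)$ is a quotient of
$A/(\omega_e:e\in E)$, and hence
\begin{equation}\label{eq:S}
\dim Q_S\le b_S(E)+\sum_{f\in S\cap E}\dim Q_{S\setminus\{f\}}.
\end{equation}
We will sum such inequalities over all $i$-subsets $S$ of $[d]\setminus\{c\}$.
Each $(i-1)$-subset of $[d]\setminus\{c\}$ lies in $d-i$ of them, and
$\binom{d-1}{i}=\frac{d-i}i\binom{d-1}{i-1}$.

Taking $E=[d]$ in \eqref{eq:S} gives
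\begin{equation}\label{eq:first}
q_i(Q)\le i\,q_{i-1}(Q)+\beta_c'.
\end{equation}
If $d\le4i$, then $\alpha=i$ and we are done.

Next, take $E=H\cup\{e\}$ in \eqref{eq:S} and average over $e\in S$. This yields
\[
\dim Q_S\le\frac1i\sum_{e\in S}b_S(H\cup\{e\})
+\frac1i\sum_{f\in S}\dim Q_{S\setminus\{f\}}
+\frac{i-1}i\sum_{f\in S\cap H}\dim Q_{S\setminus\{f\}}.
\]
The differences $b_S(H\cup\{e\})-b_S$ are non-negative. By
Proposition~\ref{prop:key}(i), their sum over all $i$-subsets $S$ of $[d]$ and all
$e\in S$ is at most $\og_i-i\binom di\beta=i\binom di\delta$. Since $\#H=2i-1$,
summation over the sets $S$ that avoid $c$ gives
\begin{equation}\label{eq:second}
q_i(Q)\le\Big(1+\frac{(i-1)(2i-1)}{d-i}\Big)q_{i-1}(Q)+\beta_c'+\frac d{d-i}\,\delta .
\end{equation}
Add $\frac{2i}d$ times \eqref{eq:first} to $\frac{d-2i}d$ times
\eqref{eq:second}. The constant term becomes $y_c$, and the coefficient of
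$q_{i-1}(Q)$ becomes
\[
1+\frac{2i(i-1)}d+\frac{d-2i}{d-i}\cdot\frac{(i-1)(2i-1)}d\ \le\ 1+\frac{4i(i-1)}d .
\]
This settles the case $d>4i$.
\end{proof}

The weights at the end of this proof were chosen to make the following estimate
work.

\begin{lemma}\label{lem:cov}
We have $\frac1d\sum_{c}\gamma_cy_c\le\tg_i^{\,2}$.
\end{lemma}

\begin{proof}
Note that $\beta_c'=\frac{d\beta-i\beta_c}{d-i}$. Since
$\frac1d\sum_c\beta_c^2\ge\beta^2$, it follows that
$\frac1d\sum_c\beta_c\beta_c'\le\beta^2$. It also follows that
$\beta_c'\le\frac d{d-i}\beta$. The numbers $\gamma_c-\beta_c$ are non-negative
and have average $\delta$. Hence
\[
\frac1d\sum_c\gamma_cy_c
\le\beta^2+\frac d{d-i}\,\beta\delta+\frac{d-2i}{d-i}\,(\beta+\delta)\delta
\le(\beta+\delta)^2=\tg_i^{\,2}.\qedhere
\]
\end{proof}

We now combine the two bounds on the growth of a $c$-quotient. The distinction
between small and large quotients is similar to the one between small and large
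vertex links in Keevash's proof of Lov\'asz's form of the Kruskal--Katona theorem
\cite{Ke}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $x\mapsto x^{i-1}(x-\alpha)$ is an increasing convex bijection from
$[\alpha,\infty)$ to $[0,\infty)$. Its inverse $\mu$ is increasing and concave. We
have seen that $\tg_i\ge0$, so $m=\mu(\tg_i)$ is well defined.

Fix a color $c$ and put $\mu_c=\mu(y_c)$. We claim that every non-zero
$c$-quotient $Q$ satisfies
\[
q_i(Q)\le\mu_c\,q_{i-1}(Q).
\]
Suppose first that $q_{i-1}(Q)\ge\mu_c^{i-1}$, which is automatic for $i=1$. Then
$y_c=\mu_c^{i-1}(\mu_c-\alpha)\le(\mu_c-\alpha)\,q_{i-1}(Q)$, and the claim
follows from Lemma~\ref{lem:large}. Otherwise $i\ge2$ and
$q_{i-1}(Q)^{1/(i-1)}<\mu_c$, and the claim follows from Lemma~\ref{lem:FFK}.

Summing over the family of Proposition~\ref{prop:key}(ii), we obtain
$\og_{i+1,c}/\binom{d-1}i\le\gamma_c\,\mu(y_c)$. By \eqref{eq:avg},
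\[
\tg_{i+1}\le\frac1d\sum_c\gamma_c\,\mu(y_c).
\]
If $\tg_i=0$, then all $\gamma_c$ vanish and $\tg_{i+1}\le0$, as required.
Otherwise the numbers $\gamma_c/(d\,\tg_i)$ are non-negative and sum to $1$.
Jensen's inequality and Lemma~\ref{lem:cov} then give
\[
\tg_{i+1}\le\tg_i\cdot\mu\Big(\frac1{d\,\tg_i}\sum_c\gamma_cy_c\Big)
\le\tg_i\cdot\mu(\tg_i)=m^i(m-\alpha).
\]
Finally, $(m-\alpha)^i\le\tg_i$ implies $m\le\alpha+\tg_i^{\,1/i}$, which gives
the last assertion.
\end{proof}

For the proof of Theorem~\ref{thm:limit}, we use two standard operations that
preserve the class of balanced simplicial polytopes. The free sum has the join as
its boundary complex and multiplies the polynomials $\sum_jh_jx^j$. The connected
sum of two $d$-polytopes, glued along a facet so that colors match, adds the
numbers $h_j$ for $0<j<d$. Hence it adds the numbers $\tg_j$ for $2\le j<d$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
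For fixed $i$, we have $\alpha\to1$ as $d\to\infty$. So the inclusion
``$\subseteq$'' follows from Theorem~\ref{thm:main}, applied to $i$ and $i+1$.

For the converse, let $d$ tend to infinity through even integers, and fix a real
number $m\ge1$. Let $P_d$ be the free sum of $d/2$ polygons with $2n_s+2$
vertices, $1\le s\le d/2$. Here $n_s\in\{\lfloor m\rfloor,\lceil m\rceil\}$ is
chosen so that the average of the $n_s$ tends to $m$. The $h$-polynomial of $P_d$
is $\prod_s(1+2n_sx+x^2)$. Thus, for fixed $j$,
\[
h_j(P_d)=\frac{(\sum_s2n_s)^j}{j!}+O(d^{j-1}),
\qquad\text{and so}\qquad \tg_j(P_d)\to m^{j-1}(m-1).
\]

Next, fix an integer $n\ge0$ and a real number $0<\eta<1$, and put
$r=\lfloor\eta d\rfloor$. Take a connected sum of $n+1$ cross-polytopes of
dimension $d-r$, and let $P_d'$ be its free sum with an $r$-dimensional
cross-polytope. The $h$-polynomial of $P_d'$ is
\[
(n+1)(1+x)^d-n(1+x^{d-r})(1+x)^r .
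\]
For fixed $j$ we get $h_j(P'_d)/\binom dj\to n+1-n\eta^j$, and so
$\tg_j(P_d')\to n\eta^{j-1}(1-\eta)$.

The connected sums of $P_d$ and $P_d'$ now show that
\[
\big(m^{i-1}(m-1)+n\eta^{i-1}(1-\eta),\ \ m^i(m-1)+n\eta^{i}(1-\eta)\big)\in\mathcal L_i .
\]
The set $\mathcal L_i$ is closed, by a diagonal argument. Given $z\ge0$, take
$n=\lfloor z\eta^{1-i}\rfloor$ and let $\eta\to0$. As $i\ge2$, we conclude that
$(m^{i-1}(m-1)+z,\ m^i(m-1))\in\mathcal L_i$. For $m\ge1$ and $z\ge0$, these
points fill the region in the statement.
\end{proof}

The examples for Theorem~\ref{thm:fixed} come from a construction of Bj\"orner,
Frankl and Stanley \cite{BFS}.

\begin{lemma}\label{lem:pure}
Let $\Gamma$ be a pure balanced complex of dimension $d-1$. There is a balanced
complex $\Delta$ of dimension $d-1$, doubly Cohen--Macaulay over every field, with
$h_S(\Delta)=f_S(\Gamma)$ for all $S\subseteq[d]$.
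\end{lemma}

\begin{proof}
Take a new vertex $z_c$ of each color $c$. Let $\Delta$ consist of the sets
$F\cup\{z_c:c\in U\}$ with $F\in\Gamma$ and $U\subseteq[d]\setminus\kappa(F)$. Then
$f_S(\Delta)=\sum_{T\subseteq S}f_T(\Gamma)$, so $h_S(\Delta)=f_S(\Gamma)$.
Eliminating the new variables shows that the ring $A$ of $\Delta$ is a quotient of
$\KK[\Gamma]/(x_v^2:v\in\Gamma)$, which has dimension $\sum_Sh_S(\Delta)$. By
Lemma~\ref{lem:basic}(i), the two rings coincide and $\Delta$ is Cohen--Macaulay.
The socle is spanned by the facets of $\Gamma$, so Lemma~\ref{lem:basic}(ii)
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
(i) Apply Lemma~\ref{lem:pure} to the join of $d$ sets of $m$ points. This gives
$h_j=\binom djm^j$, which proves the first statement. For the second, take the free
sum of $k$ polygons with $2m+2$ vertices, together with a segment if $d$ is odd.
Then $h_j=\Theta(m^j)$ for $j\le k$.

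(ii) Given $\Delta$, put $z_j=(1+\tg_j(\Delta))^{1/j}\ge1$. Theorem~\ref{thm:main}
implies $z_{j+1}^{j+1}\le(j+1)z_j^{j+1}$, so $z_{j+1}\le2z_j$. The numbers
$y_j=\min\{z_1,\dots,z_j\}$ therefore satisfy $y_j\le z_j\le2^jy_j$. This gives
\eqref{eq:order}.

Conversely, given $y_1\ge\dots\ge y_k\ge1$, choose primes $p_s$ with
$dy_s\le p_s\le2dy_s$. Let $\Gamma_s$ be the complex on $[d]\times\FF_{p_s}$ whose
facets are the sets $\{(c,\pi(c)):c\in[d]\}$, where $\pi$ runs over the
polynomials of degree less than $s$ over $\FF_{p_s}$. By interpolation,
$f_S(\Gamma_s)=p_s^{\min\{\#S,\,s\}}$. Apply Lemma~\ref{lem:pure} to the disjoint
union of $\Gamma_1,\dots,\Gamma_k$. The resulting complex has
\[
\tg_1=\sum_{s=1}^kp_s-1\qquad\text{and}\qquad
\tg_j=\sum_{s=j}^kp_s^{\,j-1}(p_s-1)\quad(2\le j\le k).
\]
Hence $y_j^{\,j}\le\frac12p_j^{\,j}\le1+\tg_j\le1+k(2d)^jy_j^{\,j}$, which gives
\eqref{eq:order} for a suitable $C$.
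\end{proof}

It remains to construct the polytope of Theorem~\ref{thm:counter}. We use the
affine Coxeter arrangement of type $\widetilde D_4$ in $\RR^4$; see
\cite[Chapters 4 and 5]{Hu} for background.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Label the branch node of the diagram $\widetilde D_4$ by $1$ and its leaves by
$2,\dots,5$. The alcoves triangulate $\RR^4$, and the vertex types give a proper
coloring by $[5]$. A non-empty face with color set $S$ lies in exactly
$\#W_{[5]\setminus S}$ alcoves, where $W_J$ is the parabolic subgroup generated by
$J$.

The $n$-th dilate of the fundamental alcove is a union of $n^4$ alcoves. Identify
it affinely with the simplex $\{x\in\RR^5_{\ge0}:\sum_j x_j=1\}$. Each hyperplane of
the arrangement that meets the interior of this simplex is then given by a linear
form $L$ on $\RR^5$. For a large constant $K$, the convex function
\[
\psi(x)=K\sum_jx_j+\sum_L|L(x)|
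\]
is strictly increasing in each coordinate. Its domains of linearity in
$\RR^5_{\ge0}$ are the cones over the alcoves. Hence $\psi(|x_1|,\dots,|x_5|)$ is a
norm, and its unit ball $P$ is a simplicial $5$-polytope. The facets of $P$
correspond to the $32n^4$ images of the alcoves under sign changes of the
coordinates. Coloring each vertex by the type of its image in $\RR^5_{\ge0}$ shows
that $P$ is balanced.

Only $O(n^3)$ faces of $P$ meet a coordinate hyperplane. So for $S\ne\emptyset$ we
have $f_S(P)=32n^4/\#W_{[5]\setminus S}+O(n^3)$. Put $\nu=32n^4/192$. For distinct
leaves $j$ and $l$, we obtain the following values, up to errors of order $n^3$.
\[
\begin{array}{c|ccccc}
S&\{1\}&\{j\}&\{1,j\}&\{j,l\}&\{1,j,l\}\\ \hline
\#W_{[5]\setminus S}&16&192&8&24&4\\
f_S(P)&12\nu&\nu&24\nu&8\nu&48\nu
\end{array}
\]
It follows that $h_{\{1,j\}}=11\nu+O(n^3)$ and $h_{\{1,j,l\}}=6\nu+O(n^3)$.

Let $A$ be the colored Artinian reduction of $P$ over any field, and let
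$J\subseteq A$ be the ideal generated by the variables of color $1$. By
Lemma~\ref{lem:basic}(i),
\[
\dim J_2=44\nu+O(n^3)\qquad\text{and}\qquad\dim J_3=36\nu+O(n^3).
\]
Every linear form maps $J_2$ into $J_3$. So for large $n$, no linear form induces
an injection $A_2\to A_3$. Since $h_2(P)=h_3(P)$, none induces a surjection either.
\end{proof}

\begin{remark}
The polytope just constructed has $\tg_3(P)=0$, whereas
$\dim(A/J)_3>\dim(A/J)_2$. So the normalized differences of the Hilbert function of
a quotient of $A$ need not be bounded by those of $A$ itself. This blocks the
obvious way of improving Lemma~\ref{lem:large} to $\alpha=1$, although it does not
contradict Conjecture~\ref{conj}. We also do not know whether, for fixed $d$ and
$i\ge2$, spheres attain the leading coefficient in Theorem~\ref{thm:main}, or
whether the converse in Theorem~\ref{thm:fixed}(ii) holds for spheres.
\end{remark}

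\end{document}
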